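\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sob}{W^{1,p}_0(\Omega)}
\newcommand{\sobloc}{W^{1,p}_{\rm loc}(\Omega)}
\newcommand{\linf}{L^\infty(\Omega)}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title[Singular equations with degenerate coercivity]{Sharp solvability and uniqueness with $L^1$ data for singular elliptic equations with degenerate coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonnegative solutions of the Dirichlet problem for
\[
-\dive(a(x,u,\nabla u))=h(u)f\quad\text{in }\Omega,
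\]
where $a(x,s,\xi)\cdot\xi\ge b(s)|\xi|^p$, $b$ may vanish at infinity, $h$ may blow up at zero and $0\le f\in L^1(\Omega)$. We give an integral condition on $b$ and $h$ under which a solution exists for every $f$. For nonincreasing $h$ and operators comparable to the model one, this condition is also necessary. We then prove uniqueness for merely integrable data and an arbitrary degeneracy, removing the summability assumption and the product structure required by Durastanti and Oliva. For operators of $p$-Laplace type, uniqueness holds for every $p>1$, every $f\ge0$ and every nonincreasing $h$ with a singularity of any finite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is devoted to existence and uniqueness for the problem
\begin{equation}\label{pb}
\begin{cases}
-\dive(a(x,u,\nabla u))=h(u)f & \text{in }\Omega,\\
u\ge0 & \text{in }\Omega,\\
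u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded open set $\Omega\subset\R^N$. The datum $f$ is nonnegative and integrable, $h$ is nonnegative, continuous and bounded away from the origin, and $a$ is a Leray--Lions field with $a(x,s,\xi)\cdot\xi\ge b(s)|\xi|^p$, $p>1$. The example to keep in mind is $b(s)=(1+s)^{-\theta(p-1)}$, with $h(s)$ of order $s^{-\gamma_1}$ for small $s$ and of order $s^{-\gamma_2}$ for large $s$.

There is a difficulty at each end of the range of $u$. Where $u$ is large the diffusion is weak, and approximate solutions may diverge on a set of positive measure. Where $u$ is small the source is large, and for $\gamma_1>1$ even the truncations of $u$ may have infinite energy.

\medskip

We first recall what is known when $a$ does not depend on $u$. The classical theory goes back to \cite{crt,lm} and the one for Lebesgue data to \cite{bo}; see the surveys \cite{glm,ops}. For linear operators and nonincreasing $h$, uniqueness in the presence of strong singularities is proved in \cite{gmm,op}. For nonlinear operators, renormalized solutions are unique if $\gamma_1\le1$ \cite{ddo}. For $-\Delta_pu=fu^{-\gamma}$ with $\gamma>1$ and $p<N$, uniqueness is obtained in \cite{cst} when $f\in L^m(\Omega)$ with $m>\frac Np$, or in star-shaped domains. Recent results for the Finsler $p$-Laplacian concern solutions of finite energy \cite{eov} and exterior domains \cite{emt}.

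For $h\equiv1$ and degenerate coercivity, existence is studied in \cite{abfot}, where the threshold $\theta=1$ appears, and uniqueness in \cite{p1,p2}. Uniqueness for nonsingular $L^1$ data under local conditions on the dependence on $u$ is the subject of \cite{bdg,dfg,fg}. If $p>2$, a Lipschitz dependence on $u$ does not imply uniqueness in general \cite{bgm}. However, Casado-D\'iaz, Murat and Porretta \cite{cmp} proved it for data of constant sign and uniformly coercive operators modelled on $-\dive(m(x,u)|\nabla u|^{p-2}\nabla u)$, with $m$ bounded and Lipschitz in $u$.

The two difficulties appear together in \cite{croce} and in the paper of Durastanti and Oliva \cite{DO}, which is our starting point. For $p<N$, they prove that an entropy solution exists if
\begin{equation}\label{DOex}
\gamma_1\le1\qquad\text{and}\qquad\theta\le1+\frac{\gamma_2}{p-1}.
\end{equation}
They show that it is unique if $a(x,s,\xi)=b(s)\tilde a(x,\xi)$ with $b$ bounded and Lipschitz, $h$ is strictly decreasing, and $0<f\in L^m(\Omega)$ with
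\begin{equation}\label{DOm}
m\ge\max\left(\frac{N(p-1)}{(N-p)(\gamma_2-\theta(p-1))+N(p-1)},1\right).
\end{equation}
This exponent exceeds $1$ as soon as $\theta>\frac{\gamma_2}{p-1}$, and it equals $\frac Np$ at the endpoint of \eqref{DOex}.

\medskip

We improve both theorems. Set $R(s)=\int_s^\infty b^{\frac1{p-1}}$ and $\bar h(s)=\sup_{t\ge s}h(t)$. Theorem \ref{teo_ex} gives a solution for every $f$, with no restriction on $h$ near zero, provided that
\begin{equation}\label{cond}
\text{either}\quad R(0)=\infty,\qquad\text{or}\quad R(0)<\infty\ \text{ and }\ \int_1^\infty\frac{b(s)^{\frac1{p-1}}}{\big(R(s)\bar h(s)\big)^{\frac1p}}\,ds=\infty.
\end{equation}
Conversely, if $h$ is nonincreasing, $|a|\le\beta b(s)|\xi|^{p-1}$ and \eqref{cond} fails, then there is no solution for large constant data (Theorem \ref{teo_non}). The condition has a simple meaning. For $a=b(s)|\xi|^{p-2}\xi$ the function $y=R(u)$ solves $\Delta_py=h(R^{-1}(y))f$, and $u$ is finite exactly where $y$ is positive. In this variable \eqref{cond} is V\'azquez's condition for the strong maximum principle \cite{v} (see \cite{ss} for linear operators with unbounded coefficients). Our point is that it remains the exact threshold for a weight which is only integrable and for operators with measurable coefficients.

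As for uniqueness, Theorem \ref{teo_u1} shows that \eqref{DOm} can be replaced by $m=1$ for every $\theta$, and that no product structure is needed: it is enough that $a$ be locally Lipschitz in $s$. In this generality neither the strict monotonicity of $h$ nor the positivity of $f$ can be dropped, as we show by an example. Theorem \ref{teo_u2} drops both for operators of $p$-Laplace type. It holds for every $p>1$ and every $\gamma_1$, and it puts no restriction on the growth of the structure constants as $s\to\infty$. To our knowledge these results are new.

\medskip

Let us indicate the origin of the tools. The compactness argument is a local version of the one in \cite{DO}; the new element is the weight of Lemma \ref{lem_weight}. For uniqueness we use the equation solved by the truncations of a solution, an idea from \cite{dmop}. This avoids the mixed terms which lead to \eqref{DOm}. In Theorem \ref{teo_u2} we also use a change of unknown in the spirit of \cite{bdg,dfg,fg}, and we exploit the sign of the right-hand side, as in \cite{cmp}. The infinite energy caused by the singularity is handled by an iteration on the level sets of the difference of the two transformed solutions.

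\medskip

Section \ref{s2} collects notation, and Section \ref{s3} contains the assumptions and the statements. Existence is proved in Section \ref{s4}. Section \ref{s5} establishes some properties shared by all solutions, which are used for uniqueness in Section \ref{s6} and for nonexistence in Section \ref{s7}. Examples and comments are in Section \ref{s8}.

\section{Notations and preliminaries}\label{s2}

Throughout, $N\ge2$, $1<p<\infty$, $p'=\frac p{p-1}$, and no regularity of $\partial\Omega$ is assumed. For $k>0$ and $s\in\R$ we set
\[
T_k(s)=\max(-k,\min(s,k)),\quad G_k(s)=(s-k)^+,\quad H_k(s)=\frac{T_k(G_k(s))}k,\quad V_k=1-H_k,
\]
and $G_0(s)=s^+$. Thus $H_k(s)=0$ for $s\le k$ and $H_k(s)=1$ for $s\ge2k$. We denote by $\mathcal S$ the set of Lipschitz functions on $[0,\infty)$ which vanish for large $s$, and by $W_c$ the set of bounded functions in $W^{1,p}(\Omega)$ with compact support in $\Omega$. The letter $C$ stands for positive constants, not necessarily the same at each occurrence.

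If $u\ge0$ is finite a.e.\ and $T_k(u)\in\sobloc$ for all $k$, then $\nabla u$ is the measurable field defined by $\nabla T_k(u)=\nabla u\,\chi_{\{u<k\}}$, see \cite{b6}. It vanishes a.e.\ on each level set of $u$.

We use two standard facts on $\sob$ (see \cite[Chapter 1]{hkm}). First, if $z\in W^{1,p}(\Omega)$ and $0\le z\le\varphi$ with $\varphi\in\sob$, then $z\in\sob$. Second, if $0\le\varphi\in\sob\cap\linf$, there exist
\begin{equation}\label{dens}
\varphi_j\in W_c\quad\text{with}\quad0\le\varphi_j\le\varphi,\quad\varphi_j\to\varphi\ \text{ in }W^{1,p}(\Omega)\text{ and a.e.}
\end{equation}
Indeed, one can take $\varphi_j=\min(\varphi,\psi_j^+)$, with $\psi_j\in C^1_c(\Omega)$ converging to $\varphi$.

We also need De Giorgi's local bound (see \cite[Chapter 7]{giusti}).

\begin{lemma}\label{lem_dg}
Let $0\le z\in W^{1,p}(B_r)$ satisfy
\[
\int_{B_r}|\nabla G_\kappa(z)|^p\zeta^p\le C_0\int_{B_r}G_\kappa(z)^p|\nabla\zeta|^p
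\]
for all $\kappa\ge0$ and all $0\le\zeta\in C^1_c(B_r)$. Then $z^p\le Cr^{-N}\int_{B_r}z^p$ a.e.\ in $B_{r/2}$, where $C=C(N,p,C_0)$.
\end{lemma}

\section{Basic assumptions and main results}\label{s3}

The following hypotheses are in force in all the statements. The field $a:\Omega\times[0,\infty)\times\R^N\to\R^N$ is a Carath\'eodory function such that, for a.e.\ $x$ and all $s,\xi,\eta$ and $k$,
\begin{align}
&a(x,s,\xi)\cdot\xi\ge b(s)|\xi|^p,\label{a1}\\
&|a(x,s,\xi)|\le\beta_k\big(\ell(x)+|\xi|^{p-1}\big)\quad\text{if }s\le k,\label{a2}\\
&(a(x,s,\xi)-a(x,s,\eta))\cdot(\xi-\eta)>0\quad\text{if }\xi\ne\eta.\label{a3}
\end{align}
Here $b:[0,\infty)\to(0,\infty)$ is continuous, $0\le\ell\in L^{p'}(\Omega)$, and the $\beta_k$ are arbitrary constants. By \eqref{a1} and continuity, $a(x,s,0)=0$. The function $h:[0,\infty)\to[0,\infty]$ is continuous and
\[
\bar h(s)=\sup_{t\ge s}h(t)<\infty\quad\text{for every }s>0.
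\]
All data $f$ are nonnegative and belong to $L^1(\Omega)$. We agree that $h(u)f=0$ where $f=0$, and that $1/0=\infty$ in \eqref{cond}. This framework contains that of \cite{DO}. The growth condition
\begin{equation}\label{h1}
h(s)\le c_1s^{-\gamma_1}\quad\text{for }0<s\le1,\qquad\text{with }c_1>0,\ \gamma_1\ge0,
\end{equation}
is assumed only where it is mentioned. To shorten formulas we write
\[
A_u=a(x,u,\nabla u),\qquad A_u^k=a(x,T_k(u),\nabla T_k(u))=A_u\chi_{\{u<k\}},\qquad F_u=h(u)f.
\]

We recall the notion of solution used in \cite{DO}.

\begin{defin}\label{def_ent}
An \emph{entropy solution} of \eqref{pb} is a measurable $u\ge0$, finite a.e., such that, for all $k>0$ and $\varphi\in\sob\cap\linf$, one has $T_k(u)\in\sob$, $F_uT_k(u-\varphi)\in L^1(\Omega)$ and
\begin{equation}\label{ent}
\int_\Omega A_u\cdot\nabla T_k(u-\varphi)\le\int_\Omega F_uT_k(u-\varphi).
\end{equation}
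\end{defin}

For strong singularities one cannot expect $T_k(u)\in\sob$ \cite{lm}. We therefore localize the renormalized formulation, and we impose the boundary condition in the manner of \cite{cd,cst,gmm}.

\begin{defin}\label{def_ren}
A \emph{renormalized solution} of \eqref{pb} is a measurable $u\ge0$, finite a.e., such that $F_u\in L^1_{\rm loc}(\Omega)$ and
\begin{align}
&T_k(u)\in\sobloc,\quad T_k(G_\varepsilon(u))\in\sob\qquad\text{for all }k,\varepsilon>0,\label{r1}\\
&\int_\Omega A_u\cdot\nabla(S(u)\varphi)=\int_\Omega F_uS(u)\varphi\qquad\text{for all }S\in\mathcal S,\ \varphi\in W_c,\label{r2}\\
&\lim_{l\to\infty}\frac1l\int_{\{l<u<2l\}}A_u\cdot\nabla u=0.\label{r3}
\end{align}
\end{defin}

Every entropy solution is a renormalized solution, and the two notions coincide when \eqref{h1} holds with $\gamma_1\le1$ (Lemma \ref{lem_equiv}). Taking $S=V_l$ and letting $l\to\infty$, one sees that a renormalized solution solves the equation in the sense of distributions whenever $A_u$ is locally integrable.

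\medskip

Our first two results concern solvability.

\begin{theorem}\label{teo_ex}
Assume \eqref{cond}. Then \eqref{pb} has a renormalized solution for every nonnegative $f\in L^1(\Omega)$. If \eqref{h1} holds with $\gamma_1\le1$, this is an entropy solution.
\end{theorem}

\begin{theorem}\label{teo_non}
Let $h$ be nonincreasing, and suppose that for some $\beta>0$
\begin{equation}\label{upper}
|a(x,s,\xi)|\le\beta b(s)|\xi|^{p-1}.
\end{equation}
If \eqref{cond} fails, there is $\Lambda=\Lambda(N,p,\beta,b,h)$ such that \eqref{pb} has no renormalized solution whenever $f\ge\lambda$ a.e.\ in a ball $B_r(x_0)\subset\Omega$ and $\lambda r^p>\Lambda$.
\end{theorem}

\begin{remark}
Let $b(s)=\alpha(1+s)^{-\theta(p-1)}$ and $h(s)\le c_2s^{-\gamma_2}$ for large $s$. If $\theta\le1$, then $R(0)=\infty$. If $\theta>1$, the integrand in \eqref{cond} is bounded below at infinity by a multiple of $s^{-\theta+(\theta-1+\gamma_2)/p}$, which fails to be integrable exactly when $\theta\le1+\frac{\gamma_2}{p-1}$. Hence Theorem \ref{teo_ex} contains \cite[Theorem 3.3]{DO}. For $\gamma_1>1$, the existence of a distributional solution is outlined in \cite[Section 8.4]{DO}, under a summability condition on $f$ which depends on $\theta$.
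\end{remark}

We state the uniqueness results as comparison principles. For the first one we assume that for every $k$ there is $L_k$ such that
\begin{equation}\label{lip}
|a(x,s,\xi)-a(x,t,\xi)|\le L_k|s-t|\big(\ell(x)+|\xi|^{p-1}\big)\qquad\text{for }s,t\in[0,k].
\end{equation}

\begin{theorem}\label{teo_u1}
Assume \eqref{lip} and let $h$ be strictly decreasing. Let $u,v$ be entropy solutions of \eqref{pb} with data $f_1\le f_2$ in $L^1(\Omega)$, where $f_2>0$ a.e. Then $u\le v$ a.e.\ in $\Omega$. In particular, for every positive $f\in L^1(\Omega)$ there is at most one entropy solution.
\end{theorem}

This contains all the assertions of \cite[Theorem 3.5]{DO}. For the second result we assume that for every $k$ there is $L_k\ge1$ such that, for $s,t\in[0,k]$, $\tau\in[0,1]$ and $\xi\neq\eta$,
\begin{align}
&(a(x,s,\xi)-a(x,s,\eta))\cdot(\xi-\eta)\ge L_k^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\label{s1}\\
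&|a(x,s,\tau\xi)-a(x,t,\xi)|\le L_k\big(|s-t|+1-\tau\big)|\xi|^{p-1}.\label{sray}
\end{align}
These conditions hold for $a=m(x,s)|\xi|^{p-2}\xi$ if, on each set $\Omega\times[0,k]$, the coefficient $m$ lies between two positive constants and is uniformly Lipschitz in $s$. For $p=2$ they hold for $a=M(x,s)\xi$ under the analogous assumptions on the matrix $M$. In these examples the dependence on $u$ cannot in general be removed by a change of unknown.

\begin{theorem}\label{teo_u2}
Assume \eqref{s1}, \eqref{sray} and let $h$ be nonincreasing. Let $u,v$ be renormalized solutions of \eqref{pb} with data $0\le f_1\le f_2$ in $L^1(\Omega)$. Suppose that \eqref{h1} holds for some $\gamma_1\ge0$, or else that $v$ is an entropy solution. Then $u\le v$ a.e.\ in $\Omega$.
\end{theorem}

Combining the four theorems we obtain the following.

\begin{corollary}\label{cor}
\begin{itemize}
\item[$(i)$] Assume \eqref{cond} and \eqref{lip}. Let $h$ be strictly decreasing and satisfy \eqref{h1} with $\gamma_1\le1$. Then \eqref{pb} has exactly one entropy solution for every positive $f\in L^1(\Omega)$.
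\item[$(ii)$] Assume \eqref{s1} and \eqref{sray}. Let $h$ be nonincreasing and satisfy \eqref{h1} for some $\gamma_1\ge0$. If \eqref{cond} holds, then \eqref{pb} has exactly one renormalized solution for every nonnegative $f\in L^1(\Omega)$. Under \eqref{upper}, this conclusion is equivalent to \eqref{cond}.
\end{itemize}
\end{corollary}

\section{Existence of renormalized solutions}\label{s4}

We begin with a discrete form of \eqref{cond}. Suppose that $R(0)<\infty$ and $\bar h>0$, and define
\begin{equation}\label{dyadic}
y_j=2^{-j}R(0),\quad s_j=R^{-1}(y_j)\quad(j\ge0),\qquad M_j=\frac1{\bar h(s_j)}\quad(j\ge1).
\end{equation}
Then $s_j$ increases to infinity and $M_j$ is nondecreasing. On $[s_j,s_{j+1}]$ we have $M_j\le1/\bar h\le M_{j+1}$, and
\[
\int_{s_j}^{s_{j+1}}b^{\frac1{p-1}}R^{-\frac1p}=p'\big(1-2^{-1/p'}\big)y_j^{1/p'}.
\]
Therefore, in this case,
\begin{equation}\label{series}
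\eqref{cond}\text{ holds}\quad\Longleftrightarrow\quad\sum_{j\ge1}y_j^{1/p'}M_j^{1/p}=\infty.
\end{equation}

The next lemma provides the test function which keeps the approximate solutions finite.

\begin{lemma}\label{lem_weight}
Assume \eqref{cond}. There is a locally bounded, piecewise continuous function $g\ge0$ on $[0,\infty)$, vanishing near $0$, such that $\Gamma(s)=\int_0^sg$ and $\Psi(s)=\int_0^s(bg)^{1/p}$ satisfy
\[
\sup_{s>0}h(s)\Gamma(s)<\infty,\qquad\lim_{s\to\infty}\Psi(s)=\infty.
\]
\end{lemma}

\begin{proof}
If $R(0)=\infty$, let $B(s)=1+\int_0^sb^{\frac1{p-1}}$ and $g=B'B^{-p}\chi_{(1,\infty)}$. Then $h\Gamma\le\bar h(1)/(p-1)$, and $\Psi(s)=\log(B(s)/B(1))$ for $s>1$. If $\bar h(s_*)=0$ for some $s_*>0$, take $g=b^{-1}\chi_{(s_*,\infty)}$.

In the remaining case we use \eqref{dyadic}. Let $d_1=M_1$ and $d_j=M_j-M_{j-1}$ for $j\ge2$. Set
\[
g=0\ \text{ on }[0,s_1),\qquad g=\frac{d_j}{y_{j+1}}\,b^{\frac1{p-1}}\ \text{ on }[s_j,s_{j+1}),\quad j\ge1.
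\]
Since $\int_{s_j}^{s_{j+1}}b^{\frac1{p-1}}=y_{j+1}$, we have
\[
\int_{s_j}^{s_{j+1}}g=d_j,\qquad\int_{s_j}^{s_{j+1}}(bg)^{1/p}=d_j^{1/p}y_{j+1}^{1/p'}.
\]
On $[s_j,s_{j+1}]$ it follows that $\Gamma\le M_j$, while $h\le1/M_j$. Hence $h\Gamma\le1$. Moreover $M_j^{1/p}\le\sum_{i\le j}d_i^{1/p}$, so that
\[
\sum_{j\ge1}y_j^{1/p'}M_j^{1/p}\le\sum_{i\ge1}d_i^{1/p}\sum_{j\ge i}y_j^{1/p'}\le C\sum_{i\ge1}d_i^{1/p}y_{i+1}^{1/p'}=C\lim_{s\to\infty}\Psi(s).
\]
The left-hand side is infinite by \eqref{series}.
\end{proof}

Let $h_n(s)=\min(h(s^+),n)$. By the Leray--Lions theorem \cite{ll} there is $u_n\in\sob$ such that
\begin{equation}\label{appr}
\int_\Omega A_n\cdot\nabla\varphi=\int_\Omega F_n\varphi\qquad\text{for all }\varphi\in\sob,
\end{equation}
where $A_n=a(x,T_n(u_n^+),\nabla u_n)$ and $F_n=h_n(u_n)T_n(f)$. The choice $\varphi=\min(u_n,0)$ shows that $u_n\ge0$. Below, $n$ is always taken larger than the truncation levels involved.

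\begin{lemma}\label{lem_est}
Assume \eqref{cond}. The sequence $F_n$ is bounded in $L^1_{\rm loc}(\Omega)$. Along a subsequence, $u_n$ converges a.e.\ to a function $u$ which is finite a.e.\ and satisfies \eqref{r1}, and $T_k(u_n)\rightharpoonup T_k(u)$ in $\sobloc$ for every $k$.
\end{lemma}

\begin{proof}
The test function $T_k(G_\varepsilon(u_n))$ gives
\begin{equation}\label{e1}
\int_{\{\varepsilon<u_n<\varepsilon+k\}}A_n\cdot\nabla u_n\le k\,\bar h(\varepsilon)\int_{\{u_n>\varepsilon\}}f,
\end{equation}
so $T_k(G_\varepsilon(u_n))$ is bounded in $\sob$. Let $0\le\zeta\in C^1_c(\Omega)$. Testing with $(k-u_n)^+\zeta^p$ and using $F_n\ge0$, we get
\[
\int_{\{u_n<k\}}A_n\cdot\nabla u_n\,\zeta^p\le pk\int_{\{u_n<k\}}|A_n|\,\zeta^{p-1}|\nabla\zeta|.
\]
By \eqref{a1}, \eqref{a2} and Young's inequality,
\begin{equation}\label{e2}
\int_\Omega|\nabla T_k(u_n)|^p\zeta^p\le C_k\int_\Omega\big(|\nabla\zeta|^p+\ell^{p'}\zeta^p\big).
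\end{equation}
Since $V_\delta$ is nonincreasing, the test function $V_\delta(u_n)\zeta$ gives
\begin{equation}\label{e3}
\int_\Omega F_nV_\delta(u_n)\zeta\le\int_\Omega V_\delta(u_n)A_n\cdot\nabla\zeta.
\end{equation}
For $\delta=1$ the right-hand side is bounded, by \eqref{e2}. As $F_nH_1(u_n)\le\bar h(1)f$, the sequence $F_n$ is bounded in $L^1_{\rm loc}(\Omega)$.

By \eqref{e2}, Rellich's theorem and a diagonal argument, along a subsequence $T_k(u_n)$ converges a.e.\ for every integer $k$. Thus $u_n\to u$ a.e.\ for some $u:\Omega\to[0,\infty]$. The weak convergence and \eqref{r1} follow from \eqref{e1} and \eqref{e2}. Finally we test with $\Gamma(T_k(u_n))$, where $\Gamma$ is given by Lemma \ref{lem_weight}:
\[
\int_\Omega|\nabla\Psi(T_k(u_n))|^p\le\int_\Omega F_n\Gamma(u_n)\le C\|f\|_{L^1(\Omega)},
\]
with $C$ independent of $n$ and $k$. By Poincar\'e's inequality and Fatou's lemma, $\Psi(k)^p|\{u\ge k\}|\le C\|f\|_{L^1(\Omega)}$. Since $\Psi(k)\to\infty$, the function $u$ is finite a.e.
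\end{proof}

\begin{lemma}\label{lem_strong}
Along the subsequence of Lemma \ref{lem_est}, $T_k(u_n)\to T_k(u)$ strongly in $\sobloc$ for every $k$.
\end{lemma}

\begin{proof}
Let $z_n=T_k(u_n)-T_k(u)$, $l>k$ and $\zeta\in C^1_c(\Omega)$ with $0\le\zeta\le1$. We test \eqref{appr} with $z_nV_l(u_n)\zeta$ and obtain
\begin{align*}
\int_\Omega a(x,T_k(u_n),&\nabla T_k(u_n))\cdot\nabla z_n\,\zeta\\
&=\int_{\{u_n>k\}}V_l(u_n)A_n\cdot\nabla T_k(u)\,\zeta-\int_\Omega z_nV_l(u_n)A_n\cdot\nabla\zeta\\
&\quad+\frac1l\int_{\{l<u_n<2l\}}A_n\cdot\nabla u_n\,z_n\zeta+\int_\Omega F_nz_nV_l(u_n)\zeta.
\end{align*}
The first two terms on the right tend to zero. Indeed $V_l(u_n)A_n$ is bounded in $L^{p'}_{\rm loc}$, while $\chi_{\{u_n>k\}}\nabla T_k(u)$ and $z_n$ tend to zero in $L^p_{\rm loc}$. By \eqref{e1}, the upper limit of the third term is at most $k\bar h(l)\int_{\{u\ge l\}}f$. Since $z_n\le u_n$, for every $\delta>0$ the last term is at most
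\[
\delta\int_\Omega F_n\zeta+\bar h(\delta)\int_\Omega f|z_n|\le C\delta+o(1).
\]
We let $n\to\infty$, and then $\delta\to0$ and $l\to\infty$. Since $a(x,T_k(u_n),\nabla T_k(u))$ converges strongly in $L^{p'}_{\rm loc}$, we find that the nonnegative functions
\[
D_n=\big(a(x,T_k(u_n),\nabla T_k(u_n))-a(x,T_k(u_n),\nabla T_k(u))\big)\cdot\nabla z_n
\]
tend to zero in $L^1_{\rm loc}(\Omega)$.

We conclude as in \cite[Lemma 5]{bmp}. By \eqref{a1}, \eqref{a2} and Young's inequality,
\[
|\nabla T_k(u_n)|^p\le C_k\big(D_n+\ell^{p'}+|\nabla T_k(u)|^p\big),
\]
so the left-hand side is locally equi-integrable. Along any subsequence for which $D_n\to0$ a.e., the sequence $\nabla T_k(u_n)(x)$ is bounded for a.e.\ $x$, and by \eqref{a3} its only cluster point is $\nabla T_k(u)(x)$. Vitali's theorem gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_ex}]
Let $u$ be given by Lemma \ref{lem_est}. We have $F_n\to F_u$ a.e., so $F_u\in L^1_{\rm loc}(\Omega)$ by Fatou's lemma. Let $0\le\zeta\in C^1_c(\Omega)$ and write $F_n=F_nV_\delta(u_n)+F_nH_\delta(u_n)$. The second summand is dominated by $\bar h(\delta)f$. By \eqref{e3} and Lemma \ref{lem_strong},
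\[
\limsup_{n\to\infty}\int_\Omega F_n\zeta\le\int_\Omega V_\delta(u)A_u\cdot\nabla\zeta+\int_\Omega F_u\zeta.
\]
As $\delta\to0$ the first integral on the right tends to $\int_{\{u=0\}}A_u\cdot\nabla\zeta=0$. By the lemmas of Fatou and Scheff\'e, $F_n\to F_u$ in $L^1_{\rm loc}(\Omega)$.

Let $\varphi\in W_c$ and let $S\in\mathcal S$ vanish on $[k,\infty)$. Then $S(u_n)\varphi\rightharpoonup S(u)\varphi$ in $\sob$, and $a(x,T_k(u_n),\nabla T_k(u_n))\to A_u^k$ in $L^{p'}_{\rm loc}$. Testing \eqref{appr} with $S(u_n)\varphi$ and passing to the limit, we get \eqref{r2}. By \eqref{e1} and Fatou's lemma,
\[
\frac1l\int_{\{l<u<2l\}}A_u\cdot\nabla u\le\bar h(l)\int_{\{u\ge l\}}f,
\]
which gives \eqref{r3}. The last assertion of the theorem follows from Lemma \ref{lem_equiv} below.
\end{proof}

\section{Properties of renormalized solutions}\label{s5}

The results of this section apply to every solution, however it is obtained, and do not use \eqref{cond}.

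\subsection{Auxiliary lemmas}
Given a renormalized solution $u$, we set
\[
\mathcal V(u)=\big\{\varphi\in\sob\cap\linf:\ |\nabla T_k(u)|\in L^p(\{\varphi\ne0\})\text{ for all }k>0\big\}.
\]

\begin{lemma}\label{lem_test}
Let $u$ be a renormalized solution.
\begin{itemize}
\item[$(i)$] For $k>0$ and $0\le\zeta\in\sob\cap\linf$,
\begin{equation}\label{cacc}
\int_\Omega|\nabla T_k(u)|^p\zeta^p\le C_k\int_\Omega\big(|\nabla\zeta|^p+\ell^{p'}\zeta^p\big).
\end{equation}
\item[$(ii)$] If $\varphi\in\mathcal V(u)$, then $F_u\varphi\in L^1(\Omega)$ and \eqref{r2} holds for all $S\in\mathcal S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\zeta\in W_c$, take $S(s)=(k-s)^+$ and $\varphi=\zeta^p$ in \eqref{r2} and argue as for \eqref{e2}. The general case of $(i)$ follows from \eqref{dens} and Fatou's lemma.

In $(ii)$ we may assume $\varphi\ge0$. We write \eqref{r2} for the functions $\varphi_j$ of \eqref{dens}. They vanish a.e., together with their gradients, outside $\{\varphi>0\}$. On this set $|\nabla T_k(u)|\in L^p$ and $|A_u^k|\in L^{p'}$ for all $k$, so the left-hand side passes to the limit. With $S=V_1$, Fatou's lemma gives $F_uV_1(u)\varphi\in L^1(\Omega)$. Since $F_uH_1(u)\le\bar h(1)f$, we get $F_u\varphi\in L^1(\Omega)$. The right-hand side now passes to the limit by dominated convergence, for every $S$.
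\end{proof}

Part $(ii)$ of the next lemma says that $T_k(u)$ solves the equation up to a nonnegative error of small mass.

\begin{lemma}\label{lem_trunc}
Let $u$ be a renormalized solution.
\begin{itemize}
\item[$(i)$] Let $g\ge0$ be locally bounded and piecewise continuous on $[0,\infty)$, and let $\Gamma(s)=\int_0^sg$. Then
\begin{equation}\label{flux}
\int_\Omega g(u)A_u\cdot\nabla u=\int_\Omega F_u\Gamma(u).
\end{equation}
In particular, for $d>0$ and $g\in L^1(d,\infty)$,
\begin{equation}\label{flux2}
\int_{\{u\ge d\}}g(u)A_u\cdot\nabla u\le\|g\|_{L^1(d,\infty)}\int_{\{u>d\}}F_u\le\|g\|_{L^1(d,\infty)}\,\bar h(d)\,\|f\|_{L^1(\Omega)}.
\end{equation}
\item[$(ii)$] If $k>0$, $\varphi\in\mathcal V(u)$ and $0\le\varphi\le1$, then
\begin{equation}\label{trunc}
0\le\int_\Omega A_u^k\cdot\nabla\varphi-\int_{\{u\le k\}}F_u\varphi\le\int_{\{u>k\}}F_u.
\end{equation}
\end{itemize}
\end{lemma}

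\begin{proof}
If $g$ has compact support in $(0,\infty)$, then $\Gamma(u)\in\mathcal V(u)$ by \eqref{r1}. We take $\varphi=\Gamma(u)$ and $S=V_l$ in \eqref{r2}, let $l\to\infty$ and use \eqref{r3}. This gives \eqref{flux}, which extends to general $g$ by monotone convergence. Applying it to $g\chi_{[d,\infty)}$ we get \eqref{flux2}.

For $(ii)$, take $S=1-\delta^{-1}T_\delta(G_k(\cdot))$ in \eqref{r2}:
\[
\int_\Omega S(u)A_u\cdot\nabla\varphi-\int_\Omega F_uS(u)\varphi=\frac1\delta\int_{\{k<u<k+\delta\}}A_u\cdot\nabla u\,\varphi.
\]
By \eqref{flux2} the right-hand side lies between $0$ and $\int_{\{u>k\}}F_u$. Letting $\delta\to0$ we obtain \eqref{trunc}.
\end{proof}

\subsection{Entropy and renormalized solutions}
The following lemma adapts \cite[Lemma 7.5]{DO} to Definition \ref{def_ren}.

\begin{lemma}\label{lem_equiv}
A function $u$ is an entropy solution if and only if it is a renormalized solution and $T_k(u)\in\sob$ for all $k$. If \eqref{h1} holds with $\gamma_1\le1$, every renormalized solution is an entropy solution.
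\end{lemma}

\begin{proof}
Let $u$ be an entropy solution. Then \eqref{r1} is clear, and \eqref{r3} follows from \eqref{ent} with $\varphi=T_l(u)$ and $k=l$. Let $\psi\in W_c$ and $k>\|\psi\|_{\linf}$, and use $T_l(u)-\psi$ as test function in Definition \ref{def_ent}. We see that $F_u\psi$ is integrable on $\{u\le l\}$, hence $F_u\in L^1_{\rm loc}(\Omega)$. If $\psi=S(u)\varphi$ is as in \eqref{r2} and $l$ is large, then $T_k(u-T_l(u)+\psi)=\psi+T_k(G_l(u))$, and \eqref{ent} gives
\[
\int_\Omega A_u\cdot\nabla\psi\le\int_\Omega F_u\psi+k\int_{\{u>l\}}F_u.
\]
Letting $l\to\infty$, and then replacing $\psi$ with $-\psi$, we get \eqref{r2}.

Conversely, let $u$ be a renormalized solution with truncations in $\sob$. Then $\mathcal V(u)=\sob\cap\linf$, and this space contains $T_k(u-\varphi)$ whenever it contains $\varphi$. We use $T_k(u-\varphi)$ in \eqref{r2} with $S=V_l$ and let $l\to\infty$. By \eqref{r3} we obtain \eqref{ent}, with equality.

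Finally, if $\gamma_1\le1$, then $h(s)T_k(s)$ is bounded on $(0,\infty)$. By \eqref{flux} with $g=\chi_{[0,k]}$, any renormalized solution satisfies $|\nabla T_k(u)|\in L^p(\Omega)$ for all $k$. So $T_k(G_\varepsilon(u))$ is bounded in $\sob$ as $\varepsilon\to0$, and its limit $T_k(u)$ belongs to $\sob$.
\end{proof}

\section{Uniqueness of solutions}\label{s6}

In this section $h$ is nonincreasing, and $u,v$ are renormalized solutions with data $f_1\le f_2$. Thus $F_u=h(u)f_1$ and $F_v=h(v)f_2$, and $F_u\le F_v$ on $\{u>v\}$. We set
\[
\omega_k=\int_{\{u>k\}}F_u,
\]
which tends to zero as $k\to\infty$ because $u$ is finite a.e.

\begin{lemma}\label{lem_comp}
Let $\varphi\in\mathcal V(u)\cap\mathcal V(v)$ satisfy $0\le\varphi\le1$ and vanish outside $\{T_k(u)>T_k(v)\}$. Then $(F_v-F_u)\varphi\ge0$ and
\begin{equation}\label{comp}
\int_\Omega(A_u^k-A_v^k)\cdot\nabla\varphi+\int_\Omega(F_v-F_u)\varphi\le\omega_k.
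\end{equation}
\end{lemma}

\begin{proof}
Where $\varphi>0$ we have $v<\min(u,k)$. The second inequality in \eqref{trunc} for $u$, and the first one for $v$, give
\[
\int_\Omega A_u^k\cdot\nabla\varphi\le\int_\Omega F_u\varphi+\omega_k,\qquad\int_\Omega A_v^k\cdot\nabla\varphi\ge\int_\Omega F_v\varphi.
\]
It remains to subtract.
\end{proof}

The error $\omega_k$ does not involve the structure constants of $a$. This is why local assumptions on the operator are enough.

\begin{proof}[Proof of Theorem \ref{teo_u1}]
Let $z=T_k(u)-T_k(v)\in\sob$. By Lemma \ref{lem_equiv} we may take $\varphi=\delta^{-1}T_\delta(z^+)$ in \eqref{comp}. We add and subtract $a(x,T_k(u),\nabla T_k(v))$, and use \eqref{a3} and \eqref{lip}:
\[
\int_\Omega(F_v-F_u)\frac{T_\delta(z^+)}\delta\le\omega_k+L_k\int_{\{0<z<\delta\}}\big(\ell+|\nabla T_k(v)|^{p-1}\big)|\nabla z|.
\]
For fixed $k$ the last integral tends to zero with $\delta$. Hence
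\[
\int_{\{v<\min(u,k)\}}(F_v-F_u)\le\omega_k.
\]
Letting $k\to\infty$, we find $F_v=F_u$ a.e.\ in $\{u>v\}$. But a.e.\ on this set $h(v)f_2>h(u)f_2\ge h(u)f_1$. Therefore $|\{u>v\}|=0$.
\end{proof}

In Theorem \ref{teo_u2} the second integral in \eqref{comp} may vanish, so the information must come from the first one. We prepare this with a pointwise inequality.

\begin{lemma}\label{lem_point}
Assume \eqref{s1} and \eqref{sray}. There is a convex $\Phi\in C^1([0,\infty))$, with $\Phi(0)=0$ and $\Phi'\ge1$, which has the following property. If $s,t\ge0$, $\xi,\eta\in\R^N$ and
\[
w=\Phi(s)-\Phi(t)\in(0,1],\qquad Z=\Phi'(s)\xi-\Phi'(t)\eta,
\]
then, for a.e.\ $x$,
\begin{equation}\label{point}
\big(a(x,s,\xi)-a(x,t,\eta)\big)\cdot Z\ge\frac w{\Phi'(t)}|a(x,t,\eta)||Z|-w^2e^{-t}a(x,t,\eta)\cdot\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $D(\xi,\eta)=(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$, with $D(0,0)=0$. We first note that
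\begin{equation}\label{elem}
3D(\xi,\eta)\ge\lambda|\eta|^{p-1}|\xi-\eta|-\lambda^2|\eta|^p\qquad\text{for }0\le\lambda\le1.
\end{equation}
To see this we may assume $\eta\ne0$. If $p\ge2$ or $|\xi-\eta|\le|\eta|$, then $3D\ge|\eta|^{p-2}|\xi-\eta|^2$, and \eqref{elem} follows from Young's inequality. Otherwise $p<2$ and $|\xi|+|\eta|\le3|\xi-\eta|$, so that $3D\ge|\xi-\eta|^p\ge|\eta|^{p-1}|\xi-\eta|$.

Choose a continuous nondecreasing function $L(t)\ge1$ such that \eqref{s1} and \eqref{sray} hold on $[0,t+1]$ with constant $L(t)$. Define
\[
\sigma(t)=\frac{e^{-t}}{5\cdot2^pL(t)^2},\qquad\rho(t)=\int_t^\infty\sigma,\qquad\Phi(s)=\int_0^s\rho^{-2}.
\]
Both $\sigma$ and $\rho$ are decreasing and $0<\rho\le\sigma\le\frac1{10}$. So $\Phi$ is convex and $\Phi'\ge1$.

Let $s,t,w$ be as in the statement. We omit $x$, and write $L,\sigma,\rho$ for the values at $t$. By convexity, $0<s-t\le\rho^2w\le\rho\sigma w\le1$. The number $\tau=\Phi'(t)/\Phi'(s)=\rho(s)^2/\rho^2$ satisfies
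\[
0\le1-\tau\le\frac{2(\rho-\rho(s))}\rho\le\frac{2\sigma(s-t)}\rho\le2\rho\sigma w\le\frac12.
\]
Hence, by \eqref{sray},
\[
|a(s,\tau\eta)-a(t,\eta)|\le3L\rho\sigma w|\eta|^{p-1}.
\]
We apply \eqref{s1} and \eqref{elem} to the pair $\xi,\tau\eta$, with $\lambda=6\cdot2^pL^2\rho\sigma w\le1$. Since $\frac12\le\tau\le1$,
\[
(a(s,\xi)-a(s,\tau\eta))\cdot(\xi-\tau\eta)\ge4L\rho\sigma w|\eta|^{p-1}|\xi-\tau\eta|-12\cdot4^pL^3\rho^2\sigma^2w^2|\eta|^p.
\]
We combine the last two inequalities and multiply by $\Phi'(s)\le2\rho^{-2}$. As $Z=\Phi'(s)(\xi-\tau\eta)$, we obtain
\[
(a(s,\xi)-a(t,\eta))\cdot Z\ge L\rho\sigma w|\eta|^{p-1}|Z|-24\cdot4^pL^3\sigma^2w^2|\eta|^p.
\]
Since $a(t,0)=0$, conditions \eqref{sray} and \eqref{s1} give $|a(t,\eta)|\le L|\eta|^{p-1}$ and $|\eta|^p\le La(t,\eta)\cdot\eta$. Finally $\rho\sigma\ge\rho^2=1/\Phi'(t)$ and $24\cdot4^pL^4\sigma^2\le e^{-t}$. This proves \eqref{point}.
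\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_u2}]
With $\Phi$ as in Lemma \ref{lem_point}, set
\[
w=\Phi(u)-\Phi(v),\qquad w_k=\Phi(T_k(u))-\Phi(T_k(v)),\qquad Z=\Phi'(u)\nabla u-\Phi'(v)\nabla v.
\]
For a.e.\ $x$ we have $w_k(x)=w(x)$ and $\nabla w_k(x)=Z(x)$ for all large integers $k$. We also set
\[
E_\varepsilon=\{\varepsilon<w<2\varepsilon\},\qquad E_{\varepsilon,k}=\{\varepsilon<w_k<2\varepsilon\},\qquad\mu(E)=\int_Ee^{-v}A_v\cdot\nabla v.
\]
The measure $\mu$ may be infinite. The main point is to prove that $\mu(\{w>0\})=0$.

\smallskip
\emph{Step 1: preliminary bounds.} By \eqref{flux2},
\begin{equation}\label{u1}
\mu(\{v\ge d\})\le h(d)\|f_2\|_{L^1(\Omega)}\qquad\text{for every }d>0.
\end{equation}
Given $\varepsilon>0$, let $\delta=\min(\varepsilon,1)/(2\Phi'(1))$. Since $\Phi(s)\le\Phi'(1)s$ on $[0,1]$, the sets $\{w\ge\varepsilon\}$ and $\{w_k\ge\varepsilon\}$ are contained in $\{u\ge2\delta\}$. We apply \eqref{cacc} to $v$ with $\zeta=H_\delta(u)\in\sob$, and then \eqref{flux2} to $u$:
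\begin{equation}\label{u2}
\int_{\{u\ge2\delta\}}|\nabla T_k(v)|^p\le C_k\Big(1+\delta^{-p}\int_{\{\delta<u<2\delta\}}|\nabla u|^p\Big)\le C_k\big(1+\delta^{1-p}h(\delta)\big).
\end{equation}
So the truncations of both solutions have finite energy on $\{u\ge2\delta\}$. The function $H_\varepsilon(w_k)$ vanishes outside this set, and therefore belongs to $W^{1,p}(\Omega)$. Since $0\le H_\varepsilon(w_k)\le H_\delta(u)$, we conclude that
\[
H_\varepsilon(w_k)\in\mathcal V(u)\cap\mathcal V(v)\qquad\text{for all }\varepsilon,k>0.
\]
Lemma \ref{lem_comp} then gives
\begin{equation}\label{u3}
\frac1\varepsilon\int_{E_{\varepsilon,k}}(A_u^k-A_v^k)\cdot\nabla w_k\le\omega_k.
\end{equation}
By \eqref{u1} and \eqref{u2} with $d=k=1$, we have $\mu(\{u\ge2\delta\})<\infty$. If \eqref{h1} holds, the same estimates give
\begin{equation}\label{u4}
\mu(\{w\ge\varepsilon\})\le C\varepsilon^{-\nu}\qquad\text{for }0<\varepsilon\le1,\quad\text{where }\nu=p-1+\gamma_1.
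\end{equation}

\smallskip
\emph{Step 2: for all $d>0$ and $0<\varepsilon\le\frac12$,}
\begin{equation}\label{key}
\mu(\{w\ge2\varepsilon\}\cap\{v<d\})\le4d\,\Phi'(d)\,\mu(E_\varepsilon).
\end{equation}
On $E_{\varepsilon,k}$ we have $v<k$. There we use \eqref{point} with $s=T_k(u)$, $t=v$, $\xi=\nabla T_k(u)$ and $\eta=\nabla v$. By \eqref{u3},
\[
\int_{E_{\varepsilon,k}}\frac{|A_v||\nabla w_k|}{\Phi'(v)}\le4\varepsilon\,\mu(E_{\varepsilon,k})+\omega_k.
\]
All the sets $E_{\varepsilon,k}$ lie in $\{u\ge2\delta\}$, which has finite $\mu$-measure. We let $k\to\infty$, using Fatou's lemma on the left and dominated convergence on the right:
\begin{equation}\label{u5}
\int_{E_\varepsilon}\frac{|A_v||Z|}{\Phi'(v)}\le4\varepsilon\,\mu(E_\varepsilon).
\end{equation}

Now fix $k=d+1$ and let $\varphi=H_\varepsilon(w_k)$. At a point where $v<d$, either $u<k$ and $w_k=w$, or $u\ge k$ and $w\ge w_k>1\ge2\varepsilon$. Hence $\varphi=H_\varepsilon(w)$ and $\nabla\varphi=\varepsilon^{-1}Z\chi_{E_\varepsilon}$ a.e.\ in $\{v<d\}$. We use this $\varphi$ and $S(s)=(d-s)^+$ in the equation \eqref{r2} for $v$, as Lemma \ref{lem_test} allows. Since $F_v\ge0$,
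\[
\int_{\{v<d\}}A_v\cdot\nabla v\,H_\varepsilon(w)\le\int_\Omega(d-v)^+A_v\cdot\nabla\varphi\le\frac d\varepsilon\int_{E_\varepsilon\cap\{v<d\}}|A_v||Z|.
\]
Together with \eqref{u5} and the monotonicity of $\Phi'$, this gives \eqref{key}.

\smallskip
\emph{Step 3: $\mu(\{w>0\})<\infty$.} If $v$ is an entropy solution, then $\mu(\{v<1\})<\infty$, and $\mu(\Omega)<\infty$ by \eqref{u1}. Otherwise \eqref{u4} is available. Fix $d$ so small that $q=4d\,\Phi'(d)<2^{-\nu}$. Let $K=\mu(\{v\ge d\})<\infty$ and $Y(\varepsilon)=\mu(\{w\ge\varepsilon\})$. By \eqref{key},
\[
Y(\varepsilon)\le q\,Y(\varepsilon/2)+K\qquad\text{for }0<\varepsilon\le1.
\]
Iterating $j$ times and using \eqref{u4}, we get
\[
Y(\varepsilon)\le q^jY(2^{-j}\varepsilon)+\frac K{1-q}\le C\varepsilon^{-\nu}(2^\nu q)^j+\frac K{1-q}.
\]
Letting $j\to\infty$ and then $\varepsilon\to0$, we obtain $\mu(\{w>0\})\le K/(1-q)$.

\smallskip
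\emph{Step 4: conclusion.} By Step 3, $\mu(E_\varepsilon)\le\mu(\{0<w<2\varepsilon\})\to0$ as $\varepsilon\to0$. So \eqref{key} gives $\mu(\{w>0\}\cap\{v<d\})=0$ for every $d$. By \eqref{a1}, this means that $\nabla v=0$, and hence $A_v=0$, a.e.\ in $\{u>v\}$. Since $\Phi'\ge1$, inequality \eqref{u3} now yields
\[
\int_{E_{\varepsilon,k}}A_u^k\cdot\nabla T_k(u)\le\varepsilon\,\omega_k\qquad\text{for all }\varepsilon,k>0.
\]
Letting $k\to\infty$, we find $\nabla u=0$ a.e.\ in $E_\varepsilon$ for every $\varepsilon>0$, that is, a.e.\ in $\{u>v\}$. Consequently each function $H_\varepsilon(w_k)\in\sob$ has zero gradient, and it vanishes by Poincar\'e's inequality. Thus $w_k\le\varepsilon$ a.e.\ for all $\varepsilon$ and $k$, and $u\le v$ a.e.
\end{proof}

\section{Nonexistence of solutions}\label{s7}

We show that, if \eqref{cond} fails and the datum is large, $R(u)$ would have to vanish on a ball. Since the coefficients are only measurable, we use energy estimates instead of barriers.

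\begin{proof}[Proof of Theorem \ref{teo_non}]
As \eqref{cond} fails, $R(0)<\infty$ and $h=\bar h>0$. With the notation \eqref{dyadic}, it follows from \eqref{series} that
\[
\Sigma=\sum_{j\ge0}y_j^{1/p'}M_{j+2}^{1/p}<\infty.
\]
Suppose that $u$ is a renormalized solution and let $y=R(u)$. Since $u$ is finite a.e., $0<y\le y_0$ a.e.

The gradient of $R(T_k(u))$ is $-b(u)^{\frac1{p-1}}\nabla T_k(u)$, and by \eqref{a1}
\[
b(u)^{p'}|\nabla u|^p\le b(u)^{\frac1{p-1}}A_u\cdot\nabla u.
\]
The right-hand side is in $L^1_{\rm loc}(\Omega)$: use \eqref{flux2} on $\{u\ge1\}$ and \eqref{r1} on $\{u<1\}$. Letting $k\to\infty$, we see that $y\in\sobloc$. By \eqref{a1} and \eqref{upper},
\[
-A_u\cdot\nabla y\ge|\nabla y|^p,\qquad|A_u|\le\beta|\nabla y|^{p-1}.
\]
In particular $|A_u|\in L^{p'}_{\rm loc}(\Omega)$. Taking $S=V_l$ in \eqref{r2} and letting $l\to\infty$, we get $\int_\Omega A_u\cdot\nabla\varphi=\int_\Omega F_u\varphi$ for all $\varphi\in W_c$. We choose $\varphi=G_\kappa(y)\zeta^p$, with $\kappa\ge0$ and $0\le\zeta\in C^1_c(\Omega)$. Young's inequality gives
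\begin{equation}\label{n1}
\int_\Omega|\nabla G_\kappa(y)|^p\zeta^p+\int_\Omega F_uG_\kappa(y)\zeta^p\le C\int_\Omega G_\kappa(y)^p|\nabla\zeta|^p.
\end{equation}
Here and below $C$ depends only on $N,p,\beta$.

Let $r_j=C_*\lambda^{-1/p}y_j^{1/p'}M_{j+2}^{1/p}$. We claim that $C_*=C_*(N,p,\beta)$ can be chosen so that, whenever $B_{r_j}(x)\subset B_r(x_0)$,
\begin{equation}\label{n2}
y\le y_j\ \text{ a.e.\ in }B_{r_j}(x)\quad\Longrightarrow\quad y\le y_{j+1}\ \text{ a.e.\ in }B_{r_j/4}(x).
\end{equation}
Let $E=\{y>y_{j+2}\}\cap B_{r_j/2}(x)$. On $E$ we have $u<s_{j+2}$, and so $F_u\ge\lambda/M_{j+2}$. We use \eqref{n1} with $\kappa=0$ and a cut-off function between $B_{r_j/2}(x)$ and $B_{r_j}(x)$:
\[
\frac{\lambda\,y_{j+2}}{M_{j+2}}|E|\le Cy_j^pr_j^{N-p},\qquad\text{whence}\qquad|E|\le CC_*^{-p}r_j^N.
\]
By \eqref{n1}, Lemma \ref{lem_dg} applies to $z=G_{y_{j+2}}(y)$ in $B_{r_j/2}(x)$, where $z\le y_j\chi_E$. It gives $z\le CC_*^{-1}y_j$ a.e.\ in $B_{r_j/4}(x)$. For $C_*=4C$ we obtain $y\le2y_{j+2}=y_{j+1}$ there, which proves \eqref{n2}.

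Set $\Lambda=(C_*\Sigma)^p$. If $\lambda r^p>\Lambda$, then $\sum_jr_j<r$. By \eqref{n2} and induction, $y\le y_j$ a.e.\ in the ball with centre $x_0$ and radius $r-\sum_{i<j}r_i$. Hence $y=0$ a.e.\ in a ball of positive radius, a contradiction.
\end{proof}

\section{Concluding remarks}\label{s8}

\subsection{The model operator}
Let $a(x,s,\xi)=(1+s)^{-\theta(p-1)}|\xi|^{p-2}\xi$, which satisfies \eqref{upper}, \eqref{s1} and \eqref{sray}. If $h(s)=s^{-\gamma}$ with $\gamma\ge0$, there is at most one renormalized solution for every $\theta$ and every $f$. There is one for every $f$ if and only if $\theta\le1+\frac\gamma{p-1}$.

Condition \eqref{cond} also decides cases beyond this endpoint. Let $\gamma>0$, $\kappa>0$ and
\[
\theta=1+\frac\gamma{p-1},\qquad h(s)=s^{-\gamma}\big(\log(e^{\kappa/\gamma}+s)\big)^\kappa.
\]
Then $h$ is decreasing, and it satisfies no bound $h(s)\le c_2s^{-\gamma_2}$ at infinity compatible with \eqref{DOex}. The integrand in \eqref{cond} is comparable to $s^{-1}(\log s)^{-\kappa/p}$ for large $s$. So the problem is uniquely solvable for every $f$ if and only if $\kappa\le p$.

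\subsection{The strongly singular $p$-Laplace equation}
Let $\gamma>0$ and let $0\le u\in\sobloc$ be a distributional solution of $-\Delta_pu=fu^{-\gamma}$, with $fu^{-\gamma}\in L^1_{\rm loc}(\Omega)$ and $G_\varepsilon(u)\in\sob$ for every $\varepsilon>0$. This class contains the solutions considered in \cite{cst}. By mollification the equation can be tested with any function of $W_c$, which gives \eqref{r2}. Moreover \eqref{r1} is clear, and \eqref{r3} holds because $|\nabla u|\in L^p(\{u>1\})$. By Theorem \ref{teo_u2}, there is at most one such solution, for every nonnegative $f\in L^1(\Omega)$ and every bounded open set $\Omega$.

\subsection{An instance of nonuniqueness}
We show that in Theorem \ref{teo_u1} one can neither take $h$ merely nonincreasing nor allow $f$ to vanish. This happens even for coercive operators of the product form used in \cite{DO}.

Let $\Omega=B_4(0)$ and
\[
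v=4-|x|,\qquad u=v+\tfrac12\big(1-|v-2|\big)^+,\qquad b(s)=1+\min\big(|s-\tfrac94|,2\big).
\]
The functions $u,v$ are Lipschitz, radially decreasing and zero on $\partial\Omega$. We have $u>v$ where $1<v<3$, and $u=v$ elsewhere. Where $1<v<2$ one has $|\nabla u|=\frac32$ and $u+v<\frac92$, so $b(v)>b(u)$. Where $2<v<3$ one has $|\nabla u|=\frac12$ and $u+v>\frac92$, so $b(v)<b(u)$.

For $x$ in these two annuli, let $Q(x,\cdot)$ be the continuous piecewise affine function on $[0,\infty)$ which interpolates the values
\[
Q(x,0)=0,\qquad Q(x,1)=1,\qquad Q\big(x,|\nabla u(x)|^{p-1}\big)=\frac{b(v(x))}{b(u(x))},
\]
and has slope $1$ after the last node. For all other $x$ let $Q(x,r)=r$. By the previous inequalities $Q(x,\cdot)$ is strictly increasing. Since $1\le b\le3$, it is Lipschitz and satisfies $C^{-1}r\le Q(x,r)\le Cr$, uniformly in $x$. Given a positive Lipschitz function $\psi$ on $[0,4]$, define
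\[
a(x,s,\xi)=b(s)\tilde a(x,\xi),\qquad\tilde a(x,\xi)=\frac{K\psi(|x|)}{b(v(x))}\,Q(x,|\xi|^{p-1})\frac\xi{|\xi|},
\]
with $K$ so large that $\tilde a(x,\xi)\cdot\xi\ge|\xi|^p$. This field satisfies \eqref{a1}--\eqref{a3}, \eqref{lip} and \eqref{sray}. By construction,
\[
a(x,u,\nabla u)=a(x,v,\nabla v)=-K\psi(|x|)\frac x{|x|}.
\]
Hence $u$ and $v$ are two different entropy solutions of the same problem in each of the following cases:
\begin{itemize}
\item[$(a)$] $\psi\equiv1$, $h\equiv1$ and $f=K(N-1)|x|^{-1}>0$;
\item[$(b)$] $\psi(r)=\min(1,r^{1-N})$, $h(s)=(1+s)^{-1}$ and $f=K(N-1)(1+v)|x|^{-1}\chi_{B_1(0)}$.
\end{itemize}
In $(b)$ we used that $u=v$ in $B_1(0)$. In both cases $f\in L^m(\Omega)$ for all $m<N$. The example also shows that \eqref{s1} cannot be replaced by \eqref{a3} in Theorem \ref{teo_u2}.

\subsection{Questions left open}
Theorem \ref{teo_u1} concerns entropy solutions. When $\gamma_1>1$, we do not know whether it extends to all renormalized solutions without \eqref{s1} and \eqref{sray}. Nor do we know whether Theorem \ref{teo_u2} holds for all renormalized solutions when $h$ blows up faster than every power. Finally, we have proved the necessity of \eqref{cond} only for nonincreasing $h$. Some restriction is needed there, since a zero of $h$ produces bounded solutions for every $\theta$ \cite[Section 8.1]{DO}.

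\end{document}
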